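# A short proof of the Zakharov–Kuznetsov limit of the Euler–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lannes, Linares and Saut justified the Zakharov–Kuznetsov (ZK) equation as the long-wave limit of the magnetized Euler–Poisson system. We give a short proof of their theorem, including the uniform lifespan, at the same regularity and with a smaller error bound. Cold and warm ions are treated together. In terms of the logarithm of the density, one energy identity with one scalar weight gives the lifespan, and the error estimate needs no weight at all.

## 1. Results

Let $x\in\mathbb R^d$ with $d\le 3$, and let velocities take values in $\mathbb R^3$. We write $\nabla=(\partial_1,\partial_2,\partial_3)$, with $\partial_j=0$ for $j>d$. Put
$$\mathbf e=(1,0,0),\qquad Jv=\mathbf e\wedge v,\qquad \nabla_\perp=(0,\partial_2,\partial_3),\qquad \Delta_\perp=\partial_2^2+\partial_3^2 .$$
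The Euler–Poisson system in the long-wave scaling is
$$
\begin{cases}
\partial_tn+\nabla\cdot((1+\epsilon n)v)=0,\\[1mm]
\partial_tv+\epsilon\, v\cdot\nabla v+\nabla\phi+\alpha\dfrac{\nabla n}{1+\epsilon n}+a\epsilon^{-1/2}Jv=0,\\[2mm]
-\epsilon^2\Delta\phi+e^{\epsilon\phi}=1+\epsilon n .
\end{cases}\tag{EP}
$$
Throughout, $0<\epsilon\le1$, $0\le\alpha\le\alpha_0$, $c=\sqrt{1+\alpha}$, and $s>d/2+1$ is real. Constants are independent of $\epsilon$ and $\alpha$ unless we say otherwise.

Let $|\cdot|_r$ be the $H^r$ norm. Let $X^r$ be the Hilbert space with norm
$$
\|(n,v)\|_r^2=c^2|n|_r^2+|v|_r^2+\epsilon\big(\alpha|\nabla n|_r^2+|\nabla v|_r^2\big).
$$
Up to the factor $c^2$, this is the norm of $H^{r+1}_{\epsilon\alpha}\times H^{r+1}_\epsilon$ in [LLS].

**Theorem A (uniform lifespan).** *Given $M,\kappa>0$, there are $T,C>0$, depending only on $s,\alpha_0,M,\kappa$, with the following property. If $\|(n_0,v_0)\|_s\le M$ and $1+\epsilon n_0\ge\kappa$, then (EP) has a unique solution*
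$$(n,v,\phi)\in C([0,T/\epsilon];X^s\times H^{s+2})$$
*with these data and with $1+\epsilon n>\kappa/2$. It satisfies $\|(n,v)\|_s+|\phi|_s\le C$.*

For $a\neq0$, the ZK equation is
$$
\partial_\tau u+cu\,\partial_1u+\partial_1Pu=0,\qquad P=\frac1{2c}\Big(\Delta+\frac{c^4}{a^2}\Delta_\perp\Big).\tag{ZK}
$$
Given a solution $u$, set
$$
h=\frac{c^4}{a^2}\partial_1^2u,\qquad q^{(2)}=\frac{h-\Delta u}{c^2},\qquad v^{(1)}=\frac{c^2}{a}J\nabla u,\qquad v^{(2)}=\Big(\frac hc-Pu\Big)\mathbf e+\frac{c^3}{a^2}\partial_1\nabla_\perp u .
$$
The ZK approximation of [ZK, LS, LLS] is
$$
n^*=u+\epsilon\big(q^{(2)}+\tfrac12u^2\big),\qquad v^*=cu\,\mathbf e+\epsilon^{1/2}v^{(1)}+\epsilon v^{(2)},\qquad \phi^*=u+\epsilon\big(q^{(2)}+\Delta u\big),
$$
where the profiles are evaluated at time $\tau=\epsilon t$ and position $x-ct\mathbf e$.

**Theorem B (ZK limit).** *Given $M,\kappa>0$ and $a\ne0$, there are $T,C>0$, depending only on $s,\alpha_0,a,M,\kappa$, with the following property. Let $|u_0|_{s+5}\le M$. Then (ZK) has a unique solution $u\in C([0,T];H^{s+5})$ with $u(0)=u_0$. If $1+\epsilon n^*(0)\ge\kappa$, then the solution of (EP) with data $(n^*,v^*)(0)$ exists on $[0,T/\epsilon]$, as in Theorem A, and*
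$$
\|(n-n^*,\,v-v^*)(t)\|_s^2\le C\epsilon^3\,t\,(1+t),\qquad 0\le t\le T/\epsilon. \tag{1}
$$

### Previous results

Theorem A is [LLS, Theorems 2 and 4]. The main result of that paper, [LLS, Theorems 3 and 5], is Theorem B with the right-hand side $C\epsilon^{3/2}t$. It follows from (1), because $\epsilon^3t(1+t)\le(1+T)\epsilon^2t$. Two points in the statement of [LLS] (arXiv version) need correction.

* **Coefficients.** For $\alpha=0$ the dispersion is printed as $(1+a^{-2})\Delta$. The transverse corrector used there has divergence $a^{-2}\partial_1\Delta_\perp u$, so this should read $\Delta+a^{-2}\Delta_\perp$. For $\alpha>0$, some $\alpha$-dependent coefficients at order $\epsilon$ also need correcting. Our formulas are verified in Section 6.
* **Data.** The initial potential is determined by the initial density, and that density must be positive. Our condition $1+\epsilon n^*(0)\ge\kappa$, with $\kappa<1$, is automatic for small $\epsilon$. For larger $\epsilon$ it is implicit in [LLS], whose solution is asserted to satisfy such a lower bound from $t=0$ on.

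Guo and Pu [GP] proved the one-dimensional (KdV) limit. Pu [P] independently proved the three-dimensional ZK limit for small $\epsilon$. He obtains an $O(\epsilon)$ remainder using six orders of profiles and separate arguments for cold and warm ions. Han-Kwan [HK] derived ZK from Vlasov–Poisson by relative entropy, which does not give the lifespan of smooth solutions or $H^s$ error bounds. The recent paper [EJW] still refers to [LLS, P] for the fluid result, and I know of no simpler proof of it.

### What is new

The contribution is the proof. In [LLS] the system is symmetrized by the operator $-\epsilon\Delta+e^{\epsilon\phi}$, and by a second variable-coefficient operator when $\alpha>0$. That route needs commutator estimates for both operators, Sobolev bounds for the inverse of the first, and control of $\partial_t\phi$. It also needs estimates for a linearized Euler–Poisson system. None of these is used here.

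We put $\rho=1+\epsilon n=e^{\epsilon q}$, the classical variable for isothermal flow, and use a single consequence of Poisson's equation (Lemma 2):
$$q-\phi=-\frac{\epsilon}{\rho}\Delta\phi+O(\epsilon^{3/2}).$$

1. It closes one energy identity, for all $\alpha\in[0,\alpha_0]$, whose only variable coefficient is the scalar $\epsilon/\rho$. This gives Theorem A.
2. It shows that the exact solution nearly solves a system made of a transport term and a constant-coefficient skew-adjoint operator. The ZK approximation nearly solves the same system, and subtraction gives Theorem B.

The spaces $X^s$ come from [LLS]. Our energy is suggested by theirs: divide their integrand by $\rho$ and replace $e^{\epsilon\phi}/\rho$ by $1$. Comparing two functions through a symmetric Boussinesq-type system follows Bona, Colin and Lannes [BCL].

## 2. Tools and change of variable

Let $\Lambda=(1-\Delta)^{1/2}$. Besides Sobolev embedding and interpolation, we use only the following classical inequalities [BCD, KP, F].

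* **Product.** For $r\ge0$, $\;|g_1g_2|_r\le C(\|g_1\|_{L^\infty}|g_2|_r+|g_1|_r\|g_2\|_{L^\infty})$.
* **Moser.** Let $\Psi(0)=0$, with $\Psi$ smooth near a compact interval containing the range of $g$. Then $|\Psi(g)|_r\le C|g|_r$ for $r\ge 0$, where $C$ depends on $r$, the interval and finitely many derivatives of $\Psi$. For $r>d/2$, the map $g\mapsto\Psi(g)$ is continuous in $H^r$.
* **Kato–Ponce.** $|[\Lambda^s,g_1]g_2|_0\le C|g_1|_s|g_2|_{s-1}$.
* **Friedrichs.** For a standard mollifier $j_\delta$, $\;|[j_\delta,v\cdot\nabla]g|_0\le C\|\nabla v\|_{L^\infty}|g|_0$, uniformly in $\delta$.

Let $f(y)=(e^{\epsilon y}-1)/\epsilon$ and $G(y)=f(y)-y$. Since $G(y)=\epsilon y^2\int_0^1(1-\theta)e^{\epsilon\theta y}d\theta$, the first two inequalities give
$$
|G(g)|_r\le C\epsilon\,\|g\|_{L^\infty}|g|_r\qquad\text{for $g$ in a bounded subset of $L^\infty$.}\tag{2}
$$

With $n=f(q)$, $\rho=e^{\epsilon q}$ and $D=\partial_t+\epsilon v\cdot\nabla$, the system (EP) becomes
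$$
Dq+\nabla\cdot v=0,\qquad Dv+\nabla(\phi+\alpha q)+a\epsilon^{-1/2}Jv=0,\tag{3}
$$
$$
-\epsilon\Delta\phi+f(\phi)=f(q).\tag{4}
$$
By Moser's inequality at orders $s$ and $s+1$, a bound on $\|(q,v)\|_s$ is equivalent to a bound on $\|(n,v)\|_s$ together with a positive lower bound on $\rho$. Continuity in $X^s$ is also preserved. We therefore work with $U=(q,v)$.

## 3. The Poisson equation

In this section $|q|_s,|q'|_s\le M$, and constants depend on $M$.

**Lemma 1.** *Equation (4) has a unique solution $\phi\in H^2$. The function $p=(1-\epsilon\Delta)\phi$ satisfies $|p|_s\le C$. If $p'$ corresponds to $q'$, then $|p-p'|_0\le C|q-q'|_0$.*

*Proof.* Let $b$ bound $|q|$ and $|q'|$ pointwise, and let $\lambda=e^b$. Then $\lambda^{-1}\le f'\le\lambda$ on $[-b,b]$. Consider the usual monotone iteration map
$$\phi\mapsto(\lambda-\epsilon\Delta)^{-1}\big(\lambda\phi-f(\phi)+f(q)\big)$$
on the closed set $\{\phi\in L^2:|\phi|\le b\}$. The resolvent has norm at most $1/\lambda$ on $L^2$ and on $L^\infty$. Its argument is nondecreasing in $\phi$ and in $q$, so it lies in $[-\lambda b,\lambda b]$. Hence the map preserves the set, and it is an $L^2$ contraction with ratio $1-\lambda^{-2}$. Its fixed point lies in $H^2$ and solves (4).

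Testing the difference of two equations against $\phi-\phi'$ gives $|\phi-\phi'|_0\le\lambda^2|q-q'|_0$. Since $H^2\subset L^\infty$ and $b$ can be enlarged, this proves uniqueness. Since
$$p=f(q)-G(\phi),$$
it also gives the Lipschitz bound and, taking $q'=0$, the bound $|p|_0\le C$.

Finally, $\epsilon(1+|\xi|^2)\le1+\epsilon|\xi|^2$. So for $0\le r\le s$, (2) gives
$$|p|_r\le C+C\epsilon|\phi|_r\le C+C|p|_{r-2}.$$
Finitely many steps yield $|p|_s\le C$. ∎

In particular,
$$
|\phi|_s+\epsilon^{1/2}|\nabla\phi|_s\le C.\tag{5}
$$

**Lemma 2.** *We have*
$$
\Big|\Lambda^s(q-\phi)+\frac\epsilon\rho\Delta\Lambda^s\phi\Big|_0\le C\epsilon^{3/2}.\tag{6}
$$
*If moreover $|q|_{s+2}\le M$, then*
$$
|q-p|_s\le C\epsilon^2.\tag{7}
$$

*Proof.* Let $z=q-\phi$ and $\sigma=-\epsilon\Delta\phi$. By (4), $\sigma=f(q)-f(\phi)$. Hence $|z|\le C|\sigma|$ pointwise, and
$$\frac\sigma\rho=\frac{1-e^{-\epsilon z}}\epsilon=z-G(-z).$$
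By (2), (5) and the embedding $H^{s-1}\subset L^\infty$,
$$|z-\sigma/\rho|_s\le C\epsilon|\sigma|_{s-1}.$$
Also $|\rho^{-1}-1|_s=\epsilon|f(-q)|_s\le C\epsilon$. The function in (6) equals
$$\Lambda^s(z-\sigma/\rho)+[\Lambda^s,\rho^{-1}-1]\sigma .$$
Its $L^2$ norm is therefore at most $C\epsilon|\sigma|_{s-1}\le C\epsilon^2|\nabla\phi|_s\le C\epsilon^{3/2}$.

For (7), write $q-p=(z-\sigma/\rho)+(\rho^{-1}-1)\sigma$. Its $H^s$ norm is at most $C\epsilon|\sigma|_s\le C\epsilon^2|\phi|_{s+2}$. Now apply (5) at order $s+2$. ∎

## 4. Local solutions

Let $K=(1-\epsilon\Delta)^{-1}$ and
$$LU=\big(\nabla\cdot v,\ \nabla(K+\alpha)q+a\epsilon^{-1/2}Jv\big).$$
Since $\phi=Kp$, the system (3)–(4) reads
$$
\mathcal B(U):=\partial_tU+LU+\epsilon\,v\cdot\nabla U=F(q),\qquad F(q)=\big(0,\nabla K(q-p)\big).\tag{8}
$$
By Plancherel,
$$
\|(0,\nabla Kg)\|_r\le\min\big(\epsilon^{-1/2}|g|_r,\ |g|_{r+1}\big).\tag{9}
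$$
The inner product of $X^r$ is
$$
\langle U,U'\rangle_r=\big(q,(1+\alpha K^{-1})q'\big)_{H^r}+\big(v,K^{-1}v'\big)_{H^r}.\tag{10}
$$
Because $K^{-1}(K+\alpha)=1+\alpha K^{-1}$, we have $\langle LU,U\rangle_r=0$.

For the transport term, write $\|U\|_s=|\mathcal AU|_0$, where
$$\mathcal AU=\Lambda^s\big(cq,\ v,\ \sqrt{\epsilon\alpha}\,\nabla q,\ \sqrt\epsilon\,\nabla v\big).$$
Kato–Ponce gives $|[\Lambda^s,v\cdot\nabla]g|_0\le C|v|_s|g|_s$. Together with the product inequality, it also gives
$$
|[\Lambda^s\partial_j,v\cdot\nabla]g|_0=\big|\Lambda^s(\partial_jv\cdot\nabla g)+[\Lambda^s,v\cdot\nabla]\partial_jg\big|_0\le C\big(|\nabla v|_s|g|_s+|v|_s|\nabla g|_s\big).
$$
Therefore
$$
|[\mathcal A,v\cdot\nabla]W|_0\le C\|U\|_s\|W\|_s,\qquad |\langle v\cdot\nabla W,W\rangle_s|\le C\|U\|_s\|W\|_s^2.\tag{11}
$$
The second bound follows from the first by integration by parts, for $W\in X^{s+1}$.

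**Lemma 3.** *Fix $\epsilon$ and $\alpha$. For $U_0\in X^s$, equation (8) has a unique local solution, continuous in $X^s$. It can be continued as long as $\|U\|_s$ stays bounded.*

*Proof.* This is the standard Friedrichs scheme. Constants in this proof may depend on $\epsilon$. Put $N(U)=F(q)-\epsilon v\cdot\nabla U$.

By Lemma 1 and (9), on bounded subsets of $X^s$ the map $F$ is bounded in $X^s$ and Lipschitz for the $X^0$ norm. Integration by parts and Sobolev embedding give
$$|\langle v\cdot\nabla W,W\rangle_0|\le C\|\nabla v\|_{L^\infty}\|W\|_0^2,\qquad \|w\cdot\nabla U\|_0\le C|w|_1\|U\|_s .$$
Thus, on bounded subsets of $X^s$,
$$
\|N(U)\|_0\le C,\qquad|\langle N(U)-N(U'),U-U'\rangle_0|\le C\|U-U'\|_0^2 .
$$
The second bound gives uniqueness among solutions bounded in $X^s$.

Let $\Pi_k$ be the Fourier projection onto $|\xi|\le k$. Solve the ODE $\partial_tU_k+LU_k=\Pi_kN(U_k)$ in $\Pi_kL^2$, with datum $\Pi_kU_0$. By (11),
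$$\|U_k(t)\|_s^2\le\|U_0\|_s^2+C|t|\qquad\text{for }|t|\le t_0,$$
where $C$ and $t_0$ are uniform in $k$ and for bounded $\|U_0\|_s$. For $l\ge k$ and $W=U_l-U_k$,
$$
\Big|\frac12\frac d{dt}\|W\|_0^2\Big|=\big|\langle N(U_l)-N(U_k),W\rangle_0+\langle N(U_k),(1-\Pi_k)U_l\rangle_0\big|\le C\|W\|_0^2+Ck^{-s}.
$$
So $U_k$ converges uniformly in $X^0$, and by interpolation in $X^r$ for every $r<s$.

The limit solves (8), is weakly continuous in $X^s$, and satisfies $\|U(t)\|_s^2\le\|U_0\|_s^2+C|t|$. It is therefore strongly continuous at $t=0$. Restarting at other times and using uniqueness gives continuity everywhere, and also the continuation statement. ∎

The same proof applies to (ZK) in $H^{s+5}$, with $L=\partial_1P$ and $N(u)=-cu\partial_1u$. It gives a unique solution $u\in C([0,T];H^{s+5})\cap C^1([0,T];H^{s+2})$, with $T$ and the bounds uniform in $\alpha\le\alpha_0$.

## 5. Proof of Theorem A

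Let $(Q,V,\Phi)=\Lambda^s(q,v,\phi)$ and define
$$
E=\int c^2Q^2+|V|^2+\frac\epsilon\rho\big(\alpha|\nabla Q|^2+|\nabla V|^2\big)\,dx .
$$
We claim that, as long as $\|U\|_s\le M'$,
$$
E(t)\le E(0)+C(M')\,\epsilon t.\tag{12}
$$

Apply $\mathcal A$ to (3). By (11), the following hold with remainders measured in $L^2$:
$$
\begin{aligned}
DQ+\nabla\cdot V&=O(\epsilon),\\
DV+\nabla(\Phi+\alpha Q)+a\epsilon^{-1/2}JV&=O(\epsilon),\\
\sqrt{\epsilon\alpha}\,\big(D\partial_jQ+\nabla\cdot\partial_jV\big)&=O(\epsilon),\\
\sqrt\epsilon\,\big(D\partial_jV+\nabla\partial_j(\Phi+\alpha Q)+a\epsilon^{-1/2}J\partial_jV\big)&=O(\epsilon).
\end{aligned}\tag{13}
$$
We differentiate $E$ using $\frac d{dt}\int g=\int Dg+\epsilon\int g\,\nabla\cdot v$. Both $D\rho^{-1}=\epsilon\rho^{-1}\nabla\cdot v$ and $\nabla\rho^{-1}=-\epsilon\rho^{-1}\nabla q$ are $O(\epsilon)$ in $L^\infty$. The magnetic terms vanish pointwise. Summing over $j$, we get
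$$
\begin{aligned}
\frac12E'={}&-\int\big[c^2Q\,\nabla\cdot V+V\cdot\nabla(\Phi+\alpha Q)\big]\\
&-\int\frac\epsilon\rho\big[\alpha\,\partial_jQ\,\nabla\cdot\partial_jV+\partial_jV\cdot\nabla\partial_j(\Phi+\alpha Q)\big]+O(\epsilon).
\end{aligned}
$$
Since $c^2=1+\alpha$, the first integral equals $\int(Q-\Phi)\nabla\cdot V$. The second bracket equals
$$
\Delta\Phi\,\nabla\cdot V+\nabla\cdot Y,\qquad Y=\partial_j(\Phi+\alpha Q)\,\partial_jV-(\nabla\cdot V)\nabla\Phi .
$$
By (5), $\epsilon\|Y\|_{L^1}\le C$. So the divergence contributes $\epsilon\int Y\cdot\nabla\rho^{-1}=O(\epsilon)$, and
$$
\boxed{\ \frac12E'=-\int\Big(Q-\Phi+\frac\epsilon\rho\Delta\Phi\Big)\,\nabla\cdot V\,dx+O(\epsilon).\ }\tag{14}
$$
In $L^2$, the first factor is $O(\epsilon^{3/2})$ by (6), and the second is $O(\epsilon^{-1/2})$. This gives (12).

To justify the computation at the stated regularity, first replace $(Q,V,\Phi)$ by $j_\delta(Q,V,\Phi)$. By Friedrichs' inequality, (13) holds uniformly in $\delta$, and hence so does (14). Then integrate (14) in time and let $\delta\to0$.

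Both $E$ and $\|U\|_s^2$ dominate $|q|_s^2$, and $\rho^{\pm1}\le\exp(C|q|_s)$. So a bound on either quantity bounds the other, uniformly in $\epsilon$ and $\alpha$. Thus $E(0)\le E_0$ for some $E_0=E_0(M,\kappa)$, and $E\le E_0+1$ implies $\|U\|_s\le M'$ for some $M'=M'(M,\kappa)$.

Choose $T<1/C(M')$. By (12) and continuity, $E$ cannot reach $E_0+1$ before time $T/\epsilon$. By Lemma 3 the solution exists on $[0,T/\epsilon]$. Since $\|\partial_t\rho\|_{L^\infty}\le C\epsilon$, decreasing $T$ ensures $\rho>\kappa/2$.

The bound on $\phi$ is (5). For fixed $\epsilon$, Lemma 1 shows that $\phi$ is continuous in $H^2$ and bounded in $H^{s+2}$. It is therefore continuous in $H^s$, and then in $H^{s+2}$ by (4). ∎

## 6. Proof of Theorem B

**Step 1: the exact solution.** The data $(n^*,v^*)(0)$ are bounded in $H^{s+3}$, hence in $X^{s+2}$. By Theorem A at order $s+2$, the solution $U$ exists on $[0,T/\epsilon]$ and is bounded in $H^{s+2}$. By (7), (8) and (9),
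$$
\|\mathcal B(U)\|_s\le C\epsilon^{3/2}.\tag{15}
$$

**Step 2: the approximation.** We view the profiles as functions of $(\tau,x-ct\mathbf e)$, so that $\partial_t=\epsilon\partial_\tau-c\partial_1$. They are bounded in $H^{s+3}$, and their $\tau$-derivatives are bounded in $H^s\subset L^\infty$. After decreasing $T$, we thus have $1+\epsilon n^*\ge\kappa/2$.

Let $U^*=(q^*,v^*)$ with $q^*=\epsilon^{-1}\log(1+\epsilon n^*)$. By Taylor's formula,
$$q^*=u+\epsilon q^{(2)}+\epsilon^2\eta,\qquad \eta=-um-\tfrac\epsilon2m^2+(n^*)^3\ell(\epsilon n^*),$$
where $m=q^{(2)}+u^2/2$ and $\ell$ is smooth on $(-1,\infty)$. So $\eta$ is bounded in $H^{s+3}$ and $\partial_\tau\eta$ in $H^s$. Applying $1-\epsilon\Delta$ to both sides verifies that
$$Kq^*=u+\epsilon(q^{(2)}+\Delta u)+\epsilon^2K(\Delta^2u+\Delta q^{(2)}+\eta).$$
Hence $(K+\alpha)q^*=c^2u+\epsilon h+O_{H^{s+1}}(\epsilon^2)$.

Write $S=\partial_\tau+cu\partial_1$, so that (ZK) reads $Su=-\partial_1Pu$. Since $J\mathbf e=0$, the expansion of $\mathcal B(U^*)$ begins as follows.

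| Order | First component | Second component |
|---|---|---|
| $1$ | $-c\partial_1u+c\partial_1u$ | $c^2\nabla_\perp u+aJv^{(1)}$ |
| $\epsilon^{1/2}$ | $\nabla\cdot v^{(1)}$ | $-c\partial_1v^{(1)}+aJv^{(2)}$ |
| $\epsilon$ | $Su-c\partial_1q^{(2)}+\nabla\cdot v^{(2)}$ | $c(Su)\mathbf e-c\partial_1v^{(2)}+\nabla h$ |
| $\epsilon^{3/2}$ | $v^{(1)}\cdot\nabla u$ | $Sv^{(1)}+c(v^{(1)}\cdot\nabla u)\mathbf e$ |

The first two rows vanish by the definitions, because $J^2\nabla=-\nabla_\perp$ and $\nabla\cdot J\nabla=0$. The entries of the third row are
$$
\partial_1\Big(-2Pu+\frac1c\Delta u+\frac{c^3}{a^2}\Delta_\perp u\Big)=0\qquad\text{and}\qquad-(\partial_1h)\mathbf e-\nabla_\perp h+\nabla h=0 .
$$
In the last row, $v^{(1)}\cdot\nabla u=0$. All remaining terms carry a factor $\epsilon^2$ and are controlled in $H^s$ by the bounds above. Thus
$$
\mathcal B(U^*)=\epsilon^{3/2}(0,R)+\epsilon^2\widetilde R,\qquad R=Sv^{(1)},\qquad|R|_{s+1}+|\widetilde R|_s\le C.\tag{16}
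$$

**Step 3: subtraction.** The difference $W=U-U^*$ vanishes at $t=0$. It lies in $C_tH^{s+2}\cap C^1_tH^s$, is uniformly bounded in $H^{s+2}$, and solves
$$
\partial_tW+LW+\epsilon\,v\cdot\nabla W+\epsilon\,(v-v^*)\cdot\nabla U^*=\mathcal B(U)-\mathcal B(U^*).
$$
The form (10) with $r=s$ is continuous on $H^s\times H^{s+2}$. So $y=\|W\|_s^2$ satisfies $y'=2\langle\partial_tW,W\rangle_s$. We estimate the terms in turn.

* The operator $L$ contributes nothing.
* The transport term contributes at most $C\epsilon y$, by (11).
* The next term also contributes at most $C\epsilon y$, because $\nabla U^*$ is bounded in the algebras $H^s$ and $H^{s+1}$.
* The terms $\mathcal B(U)$ and $\epsilon^{3/2}(0,R)$ contribute at most $C\epsilon^{3/2}\sqrt y$, by (15) and (16).
* By (10), $\;\epsilon^2|\langle\widetilde R,W\rangle_s|\le C\epsilon^2(|W|_s+\epsilon|W|_{s+2})\le C(\epsilon^2\sqrt y+\epsilon^3)$.

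Altogether,
$$
y'\le C\big(\epsilon y+\epsilon^{3/2}\sqrt y+\epsilon^3\big),\qquad y(0)=0.\tag{17}
$$
Fix $t_1\in(0,T/\epsilon]$ and use $\epsilon^{3/2}\sqrt y\le y/t_1+\epsilon^3t_1$. Gronwall's lemma on $[0,t_1]$ gives
$$y(t_1)\le Ce^{C(T+1)}\epsilon^3t_1(1+t_1).$$

Finally,
$$n-n^*=(q-q^*)\int_0^1e^{\epsilon(\theta q+(1-\theta)q^*)}\,d\theta .$$
The integral is $1$ plus a function bounded in $H^{s+1}$, so it is a bounded multiplier on $H^s$ and on $H^{s+1}$. Hence $\|(n-n^*,v-v^*)\|_s\le C\|W\|_s$, which proves (1). ∎

## 7. A complement: the transverse velocity

At times of order $1/\epsilon$, (1) gives an error $O(\epsilon^{1/2})$. As noted in [LLS], this is as large as the transverse velocity itself. With two more derivatives, the same argument gives the rate $O(\epsilon)$ of [P], using one explicit corrector.

**Corollary.** *If $|u_0|_{s+7}\le M$ in Theorem B, then, for a possibly smaller $T$,*
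$$\|(n-n^*,v-v^*)\|_s\le C\epsilon\qquad\text{on }[0,T/\epsilon].$$
*In particular, the transverse part $v_\perp$ of $v$ satisfies $|\epsilon^{-1/2}v_\perp-v^{(1)}|_s\le C\epsilon^{1/2}$.*

*Proof.* Use Theorem A at order $s+3$, estimate (7) at order $s+1$, and the second bound in (9). They improve (15) to $\|\mathcal B(U)\|_s\le C\epsilon^2$.

Now $R$ is bounded in $H^{s+3}$ and $\partial_\tau R$ in $H^s$. Also $R\perp\mathbf e$, so $J^2R=-R$. Adding $\epsilon^2a^{-1}JR$ to the velocity of $U^*$ therefore cancels the term $\epsilon^{3/2}(0,R)$ in (16), and creates only terms that are $O(\epsilon^2)$ in $H^s$.

In place of (17), Step 3 now gives
$$y'\le C(\epsilon y+\epsilon^2\sqrt y+\epsilon^3)\le C(\epsilon y+\epsilon^3),\qquad y(0)\le C\epsilon^4 .$$
Hence $y\le C\epsilon^2$ on $[0,T/\epsilon]$. The added corrector is $O(\epsilon^2)$ in $X^s$, so the claim follows. ∎
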